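# The completion theorem for generalized Bosbach states from a single congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu and Mureşan constructed the completion of a residuated lattice with respect to an order-preserving generalized Bosbach state of type I. We give a short proof of their theorem, including uniqueness in the universal property. Convergence, the Cauchy condition and equivalence of sequences are all instances of one congruence on doubly indexed sequences, and this reduces the theorem to equational reasoning.

## 1. Previous results and what is new

The main theorem of Georgescu and Mureşan [GM, Theorem 6.21] lists seven properties of the completion. It generalizes Leuştean's metric completion of an MV-algebra with a state [Le], and uses the similarity convergence of Georgescu and Popescu [GP]. Uniqueness in the universal property is proved in [GM, Theorem 6.25] for $[0,1]$-valued states and is left open in general. As I recall, Zhou and Zhao [ZZ] settled that problem, so I claim no priority for uniqueness. The expanded journal version of [GM] is [CGM].

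The simplest proof I know is that of [GM], which makes a separate limit argument at each stage. I could not search the literature, and my account of later work is from memory.

**What is new is the proof.** We regard a sequence $a$ as an array with constant rows, and define one congruence $\approx$ on arrays. Then $a$ converges to $x$ exactly when $a\approx x$, and $a$ is Cauchy exactly when it is congruent to its transpose. This gives the following savings.

| Separate steps in [GM] | Here |
|---|---|
| Limit laws in the codomain (Lemma 6.2, imported from [GP]); limit laws in the domain (Lemma 6.9); closure of Cauchy sequences under the operations; compatibility of their equivalence with the operations | One check that a set is a filter (Lemma 1) |
| Construction of the extended state (Lemma 6.19); construction of the extended morphism | One extension argument (Lemma 2) |
| Construction of the extended similarity (Lemmas 6.6(5) and 6.17) | Not needed: it is a value of the extended state |

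No result of [GM] or [GP] is used. The whole proof is in Section 3. Section 4 deduces the real-valued case, and Section 5 resolves an ambiguity in the definition of "Cauchy" in [GM].

Three ideas are borrowed. Taking Cauchy sequences modulo null sequences goes back to Cantor. Expressing the Cauchy condition on a square is familiar from uniform spaces. Our filter is an asymptotic version of the kernel of a state [GM, Section 4].

## 2. Definitions and statement

A *residuated lattice* is a bounded lattice with a commutative monoid product, whose unit is the top element $1$, and an operation $\to$ such that
$$xy\le z\iff x\le y\to z.$$
Put $\neg x=x\to0$ and $x\leftrightarrow y=(x\to y)\wedge(y\to x)$. The lattice is *involutive* if $\neg\neg x=x$ for all $x$. We freely use immediate consequences of residuation, such as $x\le\neg\neg x$, $\;x\leftrightarrow1=x$, and $x\leftrightarrow y=1$ iff $x=y$.

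We need two textbook facts [GJKO]. First, residuated lattices form an equational class, so they are closed under powers, subalgebras and quotients. Second, if $F$ is a *filter* (an upward closed set containing $1$ and closed under products), then the relation $x\leftrightarrow y\in F$ is a congruence.

For completeness, here is a proof of the second fact. The relation is the symmetric part of the preorder "$ex\le y$ for some $e\in F$". It respects the operations because $ex\le y$ implies
$$e(z*x)\le z*y\quad(*\in\{\vee,\wedge,\cdot,\to\}),\qquad e(y\to z)\le x\to z.$$

Fix a residuated lattice $L$. A *state* on a residuated lattice $A$ will mean an order-preserving type I state, that is, an order-preserving map $s:A\to L$ with
$$s(0)=0,\qquad s(1)=1,\qquad s(x\to y)=s(x)\to s(x\wedge y).\tag{S}$$
It is *faithful* if $s(x)=1$ implies $x=1$. Put $\rho_s(x,y)=s(x\leftrightarrow y)$.

A *gauge* is a nondecreasing sequence in $L$ with supremum $1$. A sequence $a=(a_n)$ in $A$

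* *converges to $x$* if some gauge $c$ satisfies $c_n\le\rho_s(a_n,x)$ for all $n$;
* is *Cauchy* if some gauge $c$ satisfies $c_n\le\rho_s(a_n,a_k)$ for all $k\ge n$.

The pair $(A,s)$ is *complete* if every Cauchy sequence converges.

We always give $L$ the faithful state $\mathrm{id}_L$. The resulting notions are the similarity convergence and Cauchy-completeness of [GP]. A sequence in $L$ tends to $1$ iff it dominates a gauge. Thus $a$ converges to $x$ iff $\lim\rho_s(a_n,x)=1$, as in [GM].

**Theorem.** *Let $L$ be Cauchy-complete and let $s:A\to L$ be a state. Let $\mathcal C$ be the set of Cauchy sequences in $A$, with termwise operations. Write $a\sim b$ if $\lim\rho_s(a_n,b_n)=1$, and put*
$$\tilde A=\mathcal C/{\sim},\qquad \varphi(x)=[(x,x,\dots)],$$
$$\tilde s[a]=\lim s(a_n),\qquad \tilde\rho([a],[b])=\lim\rho_s(a_n,b_n).$$
*These objects are well defined, and:*

1. *$\tilde A$ is a residuated lattice, and is involutive if $L$ is.*
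2. *$\tilde s$ is a faithful state.*
3. *$\varphi$ is a morphism of residuated lattices and $\tilde s\varphi=s$.*
4. *$\varphi$ is injective iff $s$ is faithful.*
5. *$\tilde\rho=\rho_{\tilde s}$.*
6. *If $(a_n)$ converges to $x$, then $(\varphi(a_n))$ converges to $\varphi(x)$ with respect to $\tilde\rho$.*
7. *Let $m:C\to L$ be a faithful state with $(C,m)$ complete, and let $f:A\to C$ be a morphism with $mf=s$. There is a unique morphism $\tilde f:\tilde A\to C$ with $m\tilde f=\tilde s$ and $\tilde f\varphi=f$.*

This is [GM, Theorem 6.21], with "unique" added in part 7.

## 3. Proof

### The congruence

Let $s:A\to L$ be any state. By (S) and monotonicity, $s(x\to y)\le s(x)\to s(y)$. In particular, $s(y)\le s(x\to xy)\le s(x)\to s(xy)$. Hence
$$s(x\leftrightarrow y)\le s(x)\leftrightarrow s(y),\qquad s(x)s(y)\le s(xy).\tag{I}$$

Consider the residuated lattice $A^{\mathbb N\times\mathbb N}$ of *arrays*. Identify a sequence $a$ with the array $(i,j)\mapsto a_i$, and an element of $A$ with a constant array. This gives subalgebras
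$$A\subseteq A^{\mathbb N}\subseteq A^{\mathbb N\times\mathbb N}.$$
Transposition, $(u^\top)_{ij}=u_{ji}$, is an automorphism of the algebra of arrays. Define
$$u\approx v\iff\text{some gauge }c\text{ satisfies }c_{\min(i,j)}\le\rho_s(u_{ij},v_{ij})\text{ for all }i,j.$$

**Lemma 1.** *The relation $\approx$ is a congruence.*

*Proof.* Let $F$ be the set of arrays $u$ for which some gauge $c$ satisfies $c_{\min(i,j)}\le s(u_{ij})$ for all $i,j$. Then $u\approx v$ means $u\leftrightarrow v\in F$, so it suffices to show that $F$ is a filter.

Clearly $F$ contains $1$ and is upward closed. By (I), it is closed under products provided that $(c_nd_n)$ is a gauge whenever $c$ and $d$ are. This sequence is nondecreasing. If $z$ is an upper bound for it, then $c_id_j\le z$, that is, $c_i\le d_j\to z$, for all $i,j$. Taking the supremum over $i$ gives $d_j\le z$ for all $j$. Hence $z=1$. ∎

For sequences $a,b$ and constants $x,y$, the definitions now read as follows.

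* **(D1)** $a\approx b$ iff $\lim\rho_s(a_n,b_n)=1$.
* **(D2)** $a\approx x$ iff $a$ converges to $x$.
* **(D3)** $a\approx a^\top$ iff $a$ is Cauchy.
* **(D4)** $x\approx y$ iff $s(x\leftrightarrow y)=1$. Thus $s$ is faithful iff congruent constants are always equal.

All this applies to every state, including $\mathrm{id}_L$ and $m$. We write $\approx$ in each case.

By (D3) and Lemma 1, $\mathcal C=\{a\in A^{\mathbb N}:a\approx a^\top\}$ is a subalgebra containing $A$. By (D1), $\sim$ is the restriction of $\approx$ to $\mathcal C$. Therefore **$\tilde A$ is a residuated lattice and $\varphi$ is a morphism**.

### Extending maps

Let $t:B\to L$ be another state. Call a function $h:A\to B$ *short* if
$$\rho_s(x,y)\le\rho_t(hx,hy)\quad\text{for all }x,y.$$
Applied entrywise, a short map preserves $\approx$, with the same gauge. By (I), every state is a short map into $L$. Every morphism $h$ with $th=s$ is also short, since
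$$\rho_t(hx,hy)=th(x\leftrightarrow y)=\rho_s(x,y).\tag{M}$$

**Lemma 2.** *Suppose that $h:A\to B$ is short, $t$ is faithful and $(B,t)$ is complete. There is exactly one function $\tilde h:\tilde A\to B$ such that $\tilde h[a]\approx ha$ for all $a\in\mathcal C$. It satisfies $\tilde h\varphi=h$.*

*Proof.* If $a\approx a^\top$, then $ha\approx(ha)^\top$. By completeness, $ha$ is congruent to a constant, which is unique by (D4). This constant depends only on $[a]$, because $a\approx b$ implies $ha\approx hb$. If $a$ is the constant $x$, it is $hx$. ∎

### The seven assertions

Apply Lemma 2 to $h=s$. By (D2), the resulting function is $\tilde s[a]=\lim s(a_n)$. So $\tilde s$ is well defined and $\tilde s\varphi=s$. This completes **part 3**, and **part 4** is (D4).

**Part 1.** Only involutivity remains. By (S), $s(\neg x)=\neg s(x)$. If $L$ is involutive, then $x\le\neg\neg x$ and (S) give
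$$\rho_s(\neg\neg x,x)=s(\neg\neg x\to x)=\neg\neg s(x)\to s(x)=1.$$
Hence $\neg\neg a\approx a$ for every sequence $a$.

**Part 2.** By part 3, $\tilde s$ preserves $0$ and $1$. For $a,b\in\mathcal C$,
$$\tilde s[a\to b]\approx s(a\to b)=sa\to s(a\wedge b)\approx\tilde s[a]\to\tilde s[a\wedge b],$$
$$\tilde s[a\wedge b]\approx s(a\wedge b)=s(a\wedge b)\wedge sb\approx\tilde s[a\wedge b]\wedge\tilde s[b].$$
The two ends of each line are constants in $L$, so they are equal by (D4). The first line gives (S), and the second gives monotonicity. Finally, $\tilde s[a]=1$ says that $\lim\rho_s(a_n,1)=1$, that is, $[a]=1$.

**Parts 5 and 6.** We have
$$\rho_{\tilde s}([a],[b])=\tilde s[a\leftrightarrow b]=\lim\rho_s(a_n,b_n).$$
So $\tilde\rho$ is well defined and equals $\rho_{\tilde s}$. Part 6 follows from (M) applied to $\varphi$.

**Part 7.** Apply Lemma 2 to $h=f$. Then $\tilde f\varphi=f$, so $\tilde f$ preserves $0$ and $1$. For each binary operation $*$,
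$$\tilde f[a*b]\approx f(a*b)=fa*fb\approx\tilde f[a]*\tilde f[b].$$
Since $m$ is short, we also have
$$m\tilde f[a]\approx mfa=sa\approx\tilde s[a].$$
Again the ends of each line are equal by (D4). Thus $\tilde f$ is a morphism and $m\tilde f=\tilde s$. This proves everything asserted in [GM, Theorem 6.21].

**Uniqueness.** Let $a$ be Cauchy with gauge $c$. Fix $n$ and put
$$e_n=\tilde\rho(\varphi(a_n),[a])=\lim_k\rho_s(a_n,a_k).$$
If $d$ is a gauge for this limit, then for all $k\ge n$,
$$d_k\le\rho_s(a_n,a_k)\to e_n\le c_n\to e_n.$$
Taking the supremum over $k$ gives
$$c_n\le e_n.\tag{U}$$
Now let $g$ be any morphism with $mg=\tilde s$ and $g\varphi=f$. By (M), $\rho_m(f(a_n),g[a])=e_n\ge c_n$ for all $n$. Thus $g[a]\approx fa$, and $g=\tilde f$ by Lemma 2. ∎

## 4. The real-valued case

Let $L=[0,1]$ be the standard MV-algebra, in which $x\to y=\min(1,1-x+y)$. Then $x\leftrightarrow y=1-|x-y|$. So convergence and the Cauchy condition in $L$ are the usual ones, and $L$ is Cauchy-complete. Likewise, for a faithful state $m$, completeness of $(C,m)$ is completeness in the metric $1-\rho_m$.

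A Bosbach state is a map $s:A\to[0,1]$ that preserves $0$ and $1$ and satisfies
$$s(x\to y)=1-s(x)+s(x\wedge y).$$
The left side is at most $1$, so $s$ is order-preserving and satisfies (S). Hence [GM, Theorem 6.25], the universal property with uniqueness for Bosbach states, is a special case of part 7.

## 5. The two definitions of a Cauchy sequence

This section is not needed for the proof. It checks that our definitions lose nothing from the statement in [GM].

There the Cauchy condition is written as an iterated limit:
$$\lim_n\lim_k\rho_s(a_n,a_k)=1.\tag{C}$$
For sequences in $L$, [GM, Remark 6.1] declares this equivalent to the gauge definition of [GP], which we have used. Some care is needed, because the inner limits need not exist.

**Proposition.** *Every sequence satisfying (C) is Cauchy. If $L$ is Cauchy-complete, the converse holds. So, under the hypothesis of the Theorem, the two definitions give the same set $\mathcal C$ and the same complete pairs $(C,m)$.*

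*Proof.* Suppose that the limits $e_n=\lim_k\rho_s(a_n,a_k)$ exist and dominate a gauge $c$. Residuation gives $(x\leftrightarrow z)(y\leftrightarrow z)\le x\leftrightarrow y$, so by (I),
$$\rho_s(a_i,a_k)\,\rho_s(a_j,a_k)\le\rho_s(a_i,a_j).$$
By Lemma 1, (D2) and (D4), limits in $L$ preserve the operations, and hence the order. Letting $k\to\infty$ gives $c_ic_i\le e_ie_j\le\rho_s(a_i,a_j)$ for $j\ge i$. Since $(c_ic_i)$ is a gauge, $a$ is Cauchy. The converse is (U), which applies to any state. ∎

The completeness hypothesis on $L$ itself must be understood in the sense of [GP]. If one only required that sequences in $L$ satisfying (C) converge, then $\tilde s$ could fail to exist.

**Example.** Let $L=\mathbb Q\cap[0,1]$, a subalgebra of the standard MV-algebra. Convergence in $L$ is ordinary convergence to a rational limit. A sequence $(x_n)$ in $L$ satisfying (C) is Cauchy, so it has a real limit $x$. Its first inner limit $1-|x_0-x|$ lies in $L$, so $x$ is rational. Thus $L$ meets the weaker requirement.

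Let $A$ be the Boolean algebra of finite unions of intervals $[p,q)\subseteq[0,1)$ with rational endpoints, and let the state $s:A\to L$ be Lebesgue measure. Choose an irrational $\alpha\in(0,\tfrac12)$ and rationals $0\le p_n\uparrow\alpha$ and $\tfrac12\le q_n\uparrow1-\alpha$. For $a_n=[p_n,q_n)$,
$$\lim_k\rho_s(a_n,a_k)=p_n+q_n\in L.$$
This tends to $1$, so (C) holds. But $s(a_n)$ tends to the irrational number $1-2\alpha$, and so has no limit in $L$.
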